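\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Short proofs of unique continuation]{Short proofs of unique continuation for one dimensional higher order Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two uniqueness theorems of T.~Huang, S.~Huang and Q.~Zheng for
$$
i\partial_tu=D_x^{2m}u+Vu,\quad(t,x)\in\R^2.
$$
Uniqueness from decay at two times is deduced from Hadamard's three circles theorem and one contour deformation. The proof needs decay on a half-line only, allows complex potentials, and gives an explicit constant. Uniqueness from a half-plane is deduced from Duhamel's formula and the van der Corput lemma, without Littlewood--Paley theory.
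\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be a positive integer and $D_x=i^{-1}\partial_x$. We are concerned with the equation
\begin{equation}\label{eq}
i\partial_tu=D_x^{2m}u+Vu,\quad(t,x)\in\R^2.
\end{equation}
For $m\geq2$, Huang, Huang and Zheng \cite{HHZ} showed that a solution must vanish if it decays fast enough at two times, or if it is zero in a half-plane. Our purpose is to prove both theorems in full by simpler arguments. The proofs use only textbook results, and nothing from \cite{HHZ}.

\subsection{$L^2$ unique continuation from two times}\

Let $V=V(x)$ be bounded, and let $H=D_x^{2m}+V$ with domain $W^{2m,2}(\R)$. As a bounded perturbation of a skew-adjoint operator, $-iH$ generates a strongly continuous group on $L^2(\R)$. As in \cite{HHZ}, a solution $u\in C(\R;L^2(\R))$ of \eqref{eq} means $u(t)=e^{-itH}u(0)$. We write $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm1}
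Let $V\in L^\infty(\R)$ be real or complex valued, and let $u\in C(\R;L^2(\R))$ solve \eqref{eq}. Assume that for some $T_1<T_2$,
\begin{equation}\label{decay}
e^{\gamma x_+^{2m/(2m-1)}}u(T_j,x)\in L^2_x(\R),\quad j=1,2,
\end{equation}
where
\begin{equation}\label{gamma}
\gamma>\frac{\tilde\gamma}{(T_2-T_1)^{\frac1{2m-1}}},\qquad
\tilde\gamma=\frac{2m-1}{2m}\left(\frac2m\right)^{\frac1{2m-1}}.
\end{equation}
Then $u\equiv0$.
\end{theorem}

This contains \cite[Theorem 1.1]{HHZ}, where $V$ is real, $|x|$ stands in place of $x_+$, and $\tilde\gamma$ is an unspecified constant depending on $m$. The examples in \cite{HHZ} show that the exponent $\frac{2m}{2m-1}$ cannot be lowered. We do not claim that our $\tilde\gamma$ is optimal.

For $m=1$, results of this kind are dynamical forms of Hardy's uncertainty principle. Escauriaza, Kenig, Ponce and Vega \cite{EKPV06,EKPV08} proved them in the presence of a potential by matching a weighted upper bound at intermediate times against a Carleman estimate. The proof in \cite{HHZ} follows this plan. Its upper bound comes from kernel estimates for $e^{-zH}$, parabolic regularization, logarithmic convexity of weighted energies and a subordination inequality. Its Carleman estimate has a moving quadratic weight and rests on the Tr\`eves identity. Lee and Yu \cite{LY} later treated $i\partial_t+\sum_j\partial_{x_j}^4$ in all dimensions, for a class of time-dependent potentials, again by weighted energy and Carleman estimates.

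Complex analysis gives shorter proofs in some neighboring problems, and these are the closest to ours in spirit. For the free second order equation, Fern\'andez-Bertolin and Malinnikova \cite[Section 2.3]{FM} continue the explicit solution to complex times and apply Liouville's theorem. For discrete evolutions with time-independent coefficients, Jaming et al.\ \cite{JLMP} and Lyubarskii and Malinnikova \cite{LM} pair the solution with generalized eigenvectors and study the growth of the resulting analytic functions. One-sided decay already appears in \cite{JLMP}. For \eqref{eq}, however, there is no explicit propagator, the generator is unbounded, and no decay is known in advance between the two times.

We avoid estimating $u(t)$ at those times. Translate time so that $T_1=-T$ and $T_2=T$, and consider the entire $L^2(\R)$-valued function
\begin{equation}\label{w}
w(\lambda)=\int_{-T}^Te^{i\lambda t}u(t)\,dt,\quad\lambda\in\C.
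\end{equation}
The identity $A\int_{-T}^Te^{tA}h\,dt=e^{TA}h-e^{-TA}h$ for the generator $A=-i(H-\lambda)$ shows that $w(\lambda)\in W^{2m,2}(\R)$ and
\begin{equation}\label{ode}
(H-\lambda)w(\lambda)=f(\lambda):=ie^{i\lambda T}u(T)-ie^{-i\lambda T}u(-T).
\end{equation}
The right hand side involves only the two functions that are assumed to decay. All the a priori information we need is the following qualitative fact.

\begin{proposition}\label{prop}
Let $V\in L^\infty(\R)$, and let $u\in C(\R;L^2(\R))$ solve \eqref{eq}. If $e^{ax}u(\pm T)\in L^2(\R)$ for all $a>0$, then $e^{ax}w(\lambda)\in L^2(\R)$ for all $a>0$ and $\lambda\in\C$.
\end{proposition}

Given this, we may multiply \eqref{ode} by $e^{ax}$ and solve it by a Neumann series for $\lambda$ in a disc of radius $R\approx a^{2m}$, simply because
\begin{equation}\label{symbol}
|(\xi+ia)^{2m}|\geq a^{2m},\quad\xi\in\R.
\end{equation}
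This is where dimension one is essential. We then recover $u(0)$ from $w$ by Fourier inversion, moving the two terms of $f(\lambda)$ to the upper and lower semicircles. The deformation gains a factor $e^{-TR/2}$, and \eqref{gamma} says that this outweighs the cost of the weight $e^{ax}$.

The separate devices are classical. The finite Laplace transform is a standard tool for uniqueness in abstract Cauchy problems, see Lyubich \cite{Ly}. The first step in the proof of Proposition \ref{prop} is an estimate of Combes--Thomas type \cite{CT}. A Gaussian factor in the time frequency, with width tied to the large parameter, is familiar from Tataru \cite{Ta}. To our knowledge they have not been combined in this way for uniqueness from two times.

\subsection{$L^p$ unique continuation from a half-plane}\

Now let $V=V(t,x)$, and put
$$
L=i\partial_t-D_x^{2m},\qquad p=\frac{4m+2}{4m+1},\qquad p'=4m+2.
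$$

\begin{theorem}\label{thm2}
Let $V\in L^{\frac{2m+1}{2m}}(\R^2)$. Assume that $u,\,Lu\in L^p(\R^2)$ and that $|Lu|\leq|Vu|$ almost everywhere. If $u$ vanishes in some half-plane, then $u\equiv0$.
\end{theorem}

This contains the second main theorem of \cite{HHZ}, which concerns solutions of \eqref{eq} with $u,\,\partial_tu,\,D_x^{2m}u\in L^p(\R^2)$. The second order case, in all dimensions, goes back to Kenig and Sogge \cite{KS}. Both papers rely on an $L^p$ Carleman estimate that is uniform over all linear weights. In \cite{HHZ} it is reduced to a resolvent estimate by the Mihlin theorem and by Littlewood--Paley decompositions adapted to the zeros of $\mathrm{Im}\,(\xi+i)^{2m}+b$, $b\in\R$. We prove the following more general inequality directly.

\begin{lemma}\label{lem}
There is a constant $C_m$ such that, for every monic polynomial $P$ of degree $2m$ with complex coefficients,
\begin{equation}\label{carl}
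\|g\|_{L^{p'}(\R^2)}\leq C_m\|(i\partial_t-P(D_x))g\|_{L^p(\R^2)}
\end{equation}
whenever $g$ and $(i\partial_t-P(D_x))g$ belong to $L^p(\R^2)$.
\end{lemma}

We integrate each frequency forward or backward in time, whichever direction is damped. This splitting is known from work on the KdV and Schr\"odinger equations, see Kenig, Ponce and Vega \cite{KPV02,KPV03}. The damping factor has total variation bounded in terms of $m$, so it can be kept as an amplitude in the van der Corput lemma. Hence the position of the zeros of $\mathrm{Im}\,P$ plays no role. The rest is the usual proof of the Strichartz estimate, which \cite{HHZ} uses when $\mathrm{Im}\,P$ is constant. The case $P(\xi)=(\xi+ia)^{2m}$ of \eqref{carl} is attributed in \cite{HHZ} to Duan and Zheng, whose proof we have not seen.

\subsection{Organization and notations}\

Section \ref{sec2} proves Proposition \ref{prop} and then Theorem \ref{thm1}. Section \ref{sec3}, which is independent of it, derives Theorem \ref{thm2} from Lemma \ref{lem} and then proves the lemma.

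From now on $N=2m$. The norm of $L^2(\R)$ and the corresponding operator norm are both written $\|\cdot\|$. We use $\hat h(\xi)=\int e^{-ix\xi}h(x)\,dx$, and for functions of $(t,x)$ the hat denotes the transform in $x$ alone. The constant $C$ may change between occurrences.

\section{$L^2$ unique continuation from two times}\label{sec2}

In this section $M=\|V\|_{L^\infty}$, and $w,\,f$ are given by \eqref{w} and \eqref{ode}.

\subsection{Decay of the finite Laplace transform}\

The function $w(\lambda)$ decays at a high exponential rate when $\lambda$ is far out on the negative axis, and analyticity carries half of this rate to every other $\lambda$.

\begin{proof}[Proof of Proposition \ref{prop}]
Let $G(x)=\frac1{2\pi}\int_\R e^{ix\xi}(1+\xi^N)^{-1}d\xi$. Since $N$ is even, there is $c>0$ such that $1+\xi^N$ has no zero in $|\mathrm{Im}\,\xi|\leq2c$. Shifting the line of integration gives $|G(x)|\leq Ce^{-2c|x|}$, so $C_0=\int e^{c|x|}|G(x)|\,dx$ is finite.

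For $r>0$, the operator $(D_x^N+r^N)^{-1}$ is convolution with $r^{1-N}G(rx)$. For $s\geq0$, the bounded weight $\rho_s(x)=e^{cr\min\{x,s\}}$ satisfies $\rho_s(x)\leq e^{cr|x-y|}\rho_s(y)$. By Young's convolution inequality and \eqref{ode},
$$
\|\rho_sw(\lambda)\|\leq C_0r^{-N}\big\|\rho_s(D_x^N+r^N)w(\lambda)\big\|
\leq C_0r^{-N}\Big(\|\rho_sf(\lambda)\|+\big(|\lambda+r^N|+M\big)\|\rho_sw(\lambda)\|\Big).
$$
Given $a>0$, fix $r$ with $cr>2a$ and $r^N\geq2C_0(M+1)$. When $|\lambda+r^N|\leq1$, the last term, which is finite, can be absorbed on the left. Therefore
\begin{equation}\label{small}
e^{crs}\|w(\lambda)\|_{L^2(s,\infty)}\leq\|\rho_sw(\lambda)\|\leq\|e^{crx}f(\lambda)\|\leq C,\quad|\lambda+r^N|\leq1,
\end{equation}
with $C$ independent of $s$.

Now let
$$
\Phi_s(R)=\max_{|\lambda+r^N|\leq R}\|w(\lambda)\|_{L^2(s,\infty)}.
$$
Apply Hadamard's three circles theorem, with radii $1<R<R^2$, to the inner products of $w(\lambda)$ with unit vectors of $L^2(s,\infty)$. Together with \eqref{small}, this gives
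$$
\Phi_s(R)^2\leq\Phi_s(1)\,\Phi_s(R^2)\leq Ce^{-crs}\,\Phi_0(R^2),\quad s\geq0.
$$
For any $\lambda\in\C$ we take $R>1+|\lambda+r^N|$ and obtain
$$
\|e^{ax}w(\lambda)\|^2\leq\|w(\lambda)\|^2+\sum_{k=0}^\infty e^{2a(k+1)}\Phi_k(R)^2<\infty,
$$
because $cr>2a$.
\end{proof}

\subsection{Proof of uniqueness}\

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $T_1=-T$ and $T_2=T$, and it suffices to show that $u(0)=0$. Maximizing in $x$, we find for $a>0$ that
$$
ax-\gamma x_+^{N/(N-1)}\leq\sigma a^N,\qquad\sigma=\frac1N\left(\frac{N-1}{N\gamma}\right)^{N-1}.
$$
Condition \eqref{gamma} means exactly that $\sigma<T/2$. By \eqref{decay},
\begin{equation}\label{cost}
\|e^{ax}u(\pm T)\|\leq Ce^{\sigma a^N},\quad a>0,
\end{equation}
with $C$ independent of $a$. In particular, Proposition \ref{prop} applies.

\medskip
\noindent\textbf{Step 1. Fourier inversion.}
For $R>0$ put
$$
I_R=\int_{-R}^Re^{-\frac{T\lambda^2}{2R}}w(\lambda)\,d\lambda.
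$$
Since $\|w(\lambda)\|$ is bounded on the real axis, extending the integral to $\R$ changes it by $O(e^{-TR/2})$ in norm. By Fubini's theorem, the extended integral equals
$$
\sqrt{\frac{2\pi R}{T}}\int_{-T}^Te^{-\frac{Rt^2}{2T}}u(t)\,dt.
$$
As $u$ is continuous in $t$, it follows that
\begin{equation}\label{limit}
I_R\to2\pi u(0)\quad\text{in }L^2(\R)\text{ as }R\to\infty.
\end{equation}

\noindent\textbf{Step 2. Solving for $w$ in a disc.}
Define $a>0$ by $a^N=R+M+1$. By \eqref{symbol}, the Fourier multiplier $K=(D_x+ia)^{-N}$ satisfies $\|K\|\leq a^{-N}$. Hence the Neumann series
$$
B(\lambda)=\big(1-K(\lambda-V)\big)^{-1}K=\sum_{k=0}^\infty\big(K(\lambda-V)\big)^kK
$$
is holomorphic in $|\lambda|<R+1$, and
$$
\|B(\lambda)\|\leq\frac1{a^N-M-|\lambda|}\leq1,\quad|\lambda|\leq R.
$$
By Proposition \ref{prop}, $g=e^{ax}w(\lambda)$ belongs to $L^2(\R)$. By \eqref{ode}, it satisfies
$$
(D_x+ia)^Ng=(\lambda-V)g+e^{ax}f(\lambda)
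$$
in the sense of distributions. The right hand side is in $L^2(\R)$, so taking Fourier transforms gives $g=K(\lambda-V)g+K(e^{ax}f(\lambda))$. Thus, for $|\lambda|\leq R$,
\begin{equation}\label{split}
e^{ax}w(\lambda)=ie^{i\lambda T}B(\lambda)\big(e^{ax}u(T)\big)-ie^{-i\lambda T}B(\lambda)\big(e^{ax}u(-T)\big).
\end{equation}

\noindent\textbf{Step 3. Contour deformation.}
Insert \eqref{split} into the integral for $e^{ax}I_R$. By Cauchy's theorem, we may replace $[-R,R]$ by the upper half of the circle $|\lambda|=R$ in the term with $e^{i\lambda T}$, and by the lower half in the term with $e^{-i\lambda T}$. On the respective semicircles, with $y=|\mathrm{Im}\,\lambda|/R\in[0,1]$, we have
$$
\left|e^{-\frac{T\lambda^2}{2R}\pm i\lambda T}\right|=e^{-\frac{TR}2(1-2y^2+2y)}\leq e^{-\frac{TR}2}.
$$
From $\|B(\lambda)\|\leq1$, \eqref{cost} and $a^N=R+M+1$ we conclude that
$$
\|e^{ax}I_R\|\leq\pi Re^{-\frac{TR}2}\big(\|e^{ax}u(T)\|+\|e^{ax}u(-T)\|\big)\leq CRe^{-(\frac T2-\sigma)R},
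$$
with $C$ independent of $R$. Since $\sigma<T/2$ and $a=o(R)$, every fixed $x_0>0$ satisfies
$$
\|I_R\|_{L^2(-x_0,\infty)}\leq CRe^{ax_0-(\frac T2-\sigma)R}\to0\quad\text{as }R\to\infty.
$$
By \eqref{limit}, $u(0)=0$. Hence $u(t)=e^{-itH}u(0)=0$ for all $t$.
\end{proof}

\section{$L^p$ unique continuation from a half-plane}\label{sec3}

We shall use the relation $\frac1p-\frac1{p'}=\frac N{N+1}$.

\subsection{Proof of uniqueness}\

This is the usual absorption argument, as in \cite{KS,HHZ}.

\begin{proof}[Proof of Theorem \ref{thm2}]
By assumption, $u=0$ in $\{\ell>c\}$ for some $c\in\R$ and some non-zero real linear form $\ell(t,x)=bt+ax$. Suppose that $u\not\equiv0$. Then there is a smallest such $c$, and after a translation it equals $0$. Choose $\delta>0$ so small that the strip $\Omega=\{-\delta<\ell<0\}$ satisfies
$$
C_m\|V\|_{L^{(N+1)/N}(\Omega)}\leq\tfrac12.
$$
For $k>0$, set $g=e^{k(\ell+\delta)}u$ and $P(\xi)=(\xi+ika)^N+ikb$. Then
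$$
(i\partial_t-P(D_x))g=e^{k(\ell+\delta)}Lu.
$$
The weight is bounded on the support of $u$, so Lemma \ref{lem} applies, and in particular $g\in L^{p'}(\R^2)$. In $\Omega$ we use $|Lu|\leq|Vu|$ and H\"older's inequality, while in $\{\ell\leq-\delta\}$ the weight is at most $1$. This gives
$$
\|g\|_{L^{p'}(\R^2)}\leq\tfrac12\|g\|_{L^{p'}(\R^2)}+C_m\|Lu\|_{L^p(\R^2)}.
$$
So $\|e^{k(\ell+\delta)}u\|_{L^{p'}(\Omega)}$ stays bounded as $k\to\infty$. Since $\ell+\delta>0$ in $\Omega$, we get $u=0$ there, which contradicts the minimality of $c$.
\end{proof}

\subsection{$L^p$ Carleman estimate}\

We recall the van der Corput lemma \cite[Chapter VIII, \S1.2]{St}. If $N\geq2$, $\phi$ and $\psi$ are smooth on $[\alpha,\beta]$, $\phi$ is real and $|\phi^{(N)}|\geq\Lambda>0$, then
\begin{equation}\label{vdc}
\left|\int_\alpha^\beta e^{i\phi}\psi\,d\xi\right|\leq c_N\Lambda^{-\frac1N}\left(|\psi(\beta)|+\int_\alpha^\beta|\psi'|\,d\xi\right),
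\end{equation}
where $c_N$ depends only on $N$.

\begin{proof}[Proof of Lemma \ref{lem}]
All constants below depend only on $N$. First let $g\in C_c^\infty(\R^2)$, and put $F=(i\partial_t-P(D_x))g$. Integrating $i\partial_t(e^{itP(\xi)}\hat g)=e^{itP(\xi)}\hat F$ from either end of the time axis gives
$$
\hat g(t,\xi)=-i\int_{-\infty}^te^{-i(t-s)P(\xi)}\hat F(s,\xi)\,ds=i\int_t^\infty e^{-i(t-s)P(\xi)}\hat F(s,\xi)\,ds.
$$
Let $Q(\xi)=\mathrm{Im}\,P(\xi)$ for real $\xi$. We use the first formula where $Q\leq0$ and the second where $Q>0$. Accordingly, put $E_\tau=\{Q\leq0\}$ for $\tau>0$ and $E_\tau=\{Q>0\}$ for $\tau<0$, and let $S(\tau)$ be the Fourier multiplier with symbol
$$
\mu_\tau(\xi)=-i\,\mathrm{sgn}(\tau)\,e^{-i\tau\,\mathrm{Re}\,P(\xi)}\,e^{\tau Q(\xi)}\,\mathbf 1_{E_\tau}(\xi).
$$
Then $|\mu_\tau|\leq1$, so $\|S(\tau)\|\leq1$, and Fubini's theorem gives
\begin{equation}\label{duh}
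g(t)=\int_\R S(t-s)F(s)\,ds.
\end{equation}

Up to a finite set, $E_\tau$ is a disjoint union of at most $2N$ intervals on each of which $Q$ is monotone. This is trivial if $Q$ is constant, and otherwise we cut $\R$ at the zeros of $Q$ and $Q'$. On each such interval, $\psi=e^{\tau Q}$ is monotone with values in $(0,1]$, so the bracket in \eqref{vdc} is at most $2$. The phase $\phi(\xi)=x\xi-\tau\,\mathrm{Re}\,P(\xi)$ has $|\phi^{(N)}|=N!\,|\tau|$. Hence
$$
\left|\int_{-n}^ne^{ix\xi}\mu_\tau(\xi)\,d\xi\right|\leq C|\tau|^{-\frac1N},\quad x\in\R,\ n>0.
$$
Convolving with a Schwartz function $h$ and letting $n\to\infty$, we get $\|S(\tau)h\|_{L^\infty}\leq C|\tau|^{-1/N}\|h\|_{L^1}$. Riesz--Thorin interpolation with the $L^2$ bound gives $\|S(\tau)\|_{L^p\to L^{p'}}\leq C|\tau|^{-1/(N+1)}$. By \eqref{duh},
$$
\|g(t)\|_{L^{p'}(\R)}\leq C\int_\R|t-s|^{-\frac1{N+1}}\|F(s)\|_{L^p(\R)}\,ds.
$$
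Since $\frac1p-\frac1{p'}=1-\frac1{N+1}$, the Hardy--Littlewood--Sobolev inequality says that convolution with $|t|^{-1/(N+1)}$ maps $L^p(\R)$ to $L^{p'}(\R)$. This proves \eqref{carl} for $g\in C_c^\infty(\R^2)$, and by density for $g\in W^{N,p}(\R^2)$.

For general $g$, let $\eta_\epsilon$ be a standard mollifier on $\R^2$. Then $g*\eta_\epsilon\in W^{N,p}(\R^2)$, so
$$
\|g*\eta_\epsilon\|_{L^{p'}(\R^2)}\leq C_m\|F*\eta_\epsilon\|_{L^p(\R^2)}\leq C_m\|F\|_{L^p(\R^2)}.
$$
Letting $\epsilon\to0$ and using Fatou's lemma completes the proof.
\end{proof}

\end{document}
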